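# The inverse-weight Ricci flow converges on every finite tree: exact asymptotics and all limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the normalized inverse-weight Lin–Lu–Yau Ricci flow converges on every finite tree, from every positive initial metric. This solves a problem of Bai and Hua and proves a conjecture of Bai, Hua, Lin and Liu. Every edge length is asymptotic to $Ae^{-ct}t^{a^1}(\log t)^{a^2}(\log\log t)^{a^3}\cdots$, with finitely many rational exponents computed from the tree. We determine exactly which constants $A$ and which limits occur. We also show that convergence can be slower than any fixed iterated logarithm.

## 1. Introduction

Let $T=(V,E)$ be a finite tree with degrees $d_x$ and edge lengths $w_e>0$. Put $D_x=\sum_{e\ni x}1/w_e$. In the inverse-weight model, the Lin–Lu–Yau curvature is [2, 3]
$$\kappa_e=\sum_{x\in e}\frac{2-d_x}{w_eD_x}.\tag{1}$$
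The Ricci flow is $\dot w_e=-\kappa_ew_e$. Since $\kappa$ is smooth and bounded, solutions exist for all $t\in\mathbb R$. The normalized flow is $\hat w=w/\sum_e w_e$.

### Previous results

Bai, Hua, Lin and Liu [2, Conjecture 1] conjectured that $\hat w(t)$ always converges, with constant limiting curvature on the support of the limit. The best results we know are those of Bai and Hua [1]:

* The curvature converges to the minimum-norm point $c$ of a polyhedron determined by $T$. Hence $\log w_e(t)=-c_et+o(t)$ (Theorems 1.2 and 1.3).
* The normalized metric converges under any of three extra hypotheses (Theorems 1.4, 1.5 and 1.8). These are finiteness of the set of candidate limits, a connectedness condition on an omega-limit point, and solvability of the limiting equations with support $E_*=\{e:c_e=\min c\}$.
* On a given tree, convergence does not depend on the initial metric (Theorem 1.9).

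They leave convergence in general open [1, Problem 5.3]. We replace their error $o(t)$ by an explicit expansion with error $o(1)$, and remove all extra hypotheses.

### The exponents

Put $L_0(t)=t$ and $L_{j+1}=\log L_j$, for large $t$. Then
$$L_j'=e^{-L_1-\dots-L_j},\qquad \int_t^\infty L_j'e^{-\delta L_j}=\delta^{-1}e^{-\delta L_j(t)}\quad(\delta>0).\tag{2}$$

For a function $\lambda$ on the arcs of an oriented forest, let $\operatorname{div}\lambda(K)$ be its sum over the arcs entering the node $K$ minus its sum over the arcs leaving $K$. Removing leaves one at a time shows:

**(U)** On a forest, $\lambda$ is determined by $\operatorname{div}\lambda$, and is rational if $\operatorname{div}\lambda$ is.

Let $B=\{x:d_x\ge3\}$ be the set of *branch vertices*, and put $m_x=d_x-2$. Let $\ell_e$ be the number of endpoints of $e$ that are leaves. A *flag* is a pair $(x,e)$ with $x\in B$ and $x\in e$. The flags are the arcs $x\to e$ of an oriented forest $\Gamma_0$ on $B\sqcup E$. We repeatedly contract and delete arcs of this forest.

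**Step 0.** Let $\Pi$ be the set of nonnegative functions $\pi$ on flags with $\sum_e\pi_{xe}=m_x$ for all $x\in B$. Let $\pi^*\in\Pi$ minimize $\sum_e(\ell_e-\sum_x\pi_{xe})^2$, and put $c_e=\ell_e-\sum_x\pi^*_{xe}$. The vector $c$ is unique by strict convexity, so $\pi^*$ is unique by (U).

For each $x\in B$ fix an edge $e(x)$ with $\pi^*_{xe(x)}>0$. By minimality, $c_e\le c_{e(x)}$ for every flag $(x,e)$, with equality if $\pi^*_{xe}>0$. Contract each flag with $\pi^*_{xe}>0$ and give it the label $\lambda_{xe}=\pi^*_{xe}$. Delete each flag with $c_e<c_{e(x)}$. Call the resulting forest $\Gamma_1$.

**Step $j\ge1$.** If $\Gamma_j$ has no arcs, stop, and call $k=j-1$ the *depth* of $T$. Otherwise, let $n_K\ge1$ be the number of edges of $T$ in the node $K$. Let $a^j$ minimize
$$\sum_Kn_Ka_K^2\quad\text{subject to}\quad a_{K'}-a_K\ge1\ \text{ for every arc }K\to K'.$$
Call an arc *tight* if equality holds. A feasible $a^j$ is the minimizer exactly when there are multipliers $\lambda\ge0$, supported on tight arcs, with
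$$n_Ka^j_K=\operatorname{div}\lambda(K)\quad\text{for all }K.\tag{3}$$
They are unique by (U). Contract the arcs with positive multiplier and label them by it. Delete the arcs that are not tight. This gives $\Gamma_{j+1}$. Put $a^j_e=a^j_K$ for $e\in K$.

Since $a^j\neq0$, each step $j\ge 1$ that does not stop contracts an arc, so the procedure terminates. Every flag is eventually contracted or deleted. All exponents and labels are rational.

### New results

**Theorem A (asymptotics and convergence).** For every finite tree and every positive initial metric there are $A\in(0,\infty)^E$ and $\delta>0$ such that
$$\kappa_e(t)=c_e-\sum_{j=1}^ka^j_eL_j'(t)+O\big(L_k'e^{-\delta L_k}\big),\tag{4}$$
$$w_e(t)=A_e\,e^{-c_et}\prod_{j=1}^kL_{j-1}(t)^{a^j_e}\,\big(1+O(e^{-\delta L_k})\big).\tag{5}$$
Let $E_\infty\subseteq E_*$ be the set of edges for which $(-c_e,a_e^1,\dots,a_e^k)$ is lexicographically largest. Then
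$$\lim_{t\to\infty}\hat w_e(t)=\begin{cases}A_e\big/\sum_{h\in E_\infty}A_h,&e\in E_\infty,\\0,&e\notin E_\infty.\end{cases}$$

This solves [1, Problem 5.3] and proves [2, Conjecture 1] for the inverse-weight model. It also sharpens the curvature convergence of [1]: the convergence is exponential if $k=0$, and otherwise $t(\kappa(t)-c)\to-a^1\ne0$.

**Theorem B (all limits).** A vector $A\in(0,\infty)^E$ occurs in (5) for some initial metric if and only if
$$\lambda_{xe}A_e=\lambda_{xh}A_h\quad\text{whenever }(x,e)\text{ and }(x,h)\text{ are contracted flags}.\tag{6}$$
Hence the set of all limits of the normalized flow is an open simplex with rational vertices. Its dimension is one less than the number of nodes of $\Gamma_{k+1}$ that meet $E_\infty$.

**Theorem C (depth).** A tree of depth $k\ge1$ has at least $2^{k-1}$ branch vertices. For every $k\geq1$ there is a tree of depth $k$ with $2^k$ branch vertices on which every solution satisfies
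$$\liminf_{t\to\infty}L_{k-1}(t)\,|\hat w(t)-\hat w(\infty)|>0.$$

Bai and Hua observed that $\log w$ follows the gradient flow of a convex function. We deduce Theorem A from a general result about such flows.

Let $H$ be a finite-dimensional Euclidean space. Let $I=I_0\sqcup\bigsqcup_{x\in X}I_x$ be a finite set, with $I_x\neq\varnothing$ for $x\in X$. The sets $I_0$ and $X$ may be empty. For $\ell,\alpha_i\in H$ and $b_i,m_x>0$, consider the convex function
$$f(y)=\langle\ell,y\rangle+\sum_{i\in I_0}b_ie^{-\langle\alpha_i,y\rangle}+\sum_{x\in X}m_x\log\sum_{i\in I_x}b_ie^{-\langle\alpha_i,y\rangle}.\tag{7}$$
We write $\mathcal E(t)$ for any continuous term that is $O(e^{-\epsilon t})$ for some $\epsilon>0$.

**Theorem D.** There are $k\ge0$ and $v_0,\dots,v_k\in H$, independent of the $b_i$, with the following property. Every $C^1$ curve with $\dot y=-\nabla f(y)+\mathcal E(t)$ satisfies, for some $\delta>0$,
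$$\dot y=\sum_{j=0}^kv_jL_j'+O\big(L_k'e^{-\delta L_k}\big).\tag{8}$$
In particular, $y-\sum_jv_jL_j$ converges, with error $O(e^{-\delta L_k})$.

The leading term $v_0t$ is known; see [6]. Iterated-logarithm expansions with a *bounded* remainder were proved by Haiden, Katzarkov, Kontsevich and Pandit [5] for quiver representations, and by Soudry et al. [9] for gradient descent on separable data. The latter also prove convergence of the remainder for generic data under a spanning condition. See [7] for related work on moment-map flows.

We borrow several ideas from these papers. The quadratic program in Step $j$ is the "weight grading" of [5]. The substitution $s=\log t$ and the use of solutions up to integrable errors also come from [5]. The recursion in Section 2.1 is of the type used in [9].

Theorem D allows linear drift and log-sum-exp terms, and gives a *convergent* remainder with no genericity assumption. A bounded remainder would not by itself give convergence of $\hat w$.

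## 2. Proof of Theorem D

### 2.1 The vectors $v_j$

Let $\Pi=\{\pi\in\mathbb R_{\ge0}^I:\sum_{i\in I_x}\pi_i=m_x\text{ for all }x\in X\}$. Let $v_0$ be the minimum-norm point of the polyhedron $\{\sum_i\pi_i\alpha_i-\ell:\pi\in\Pi\}$. By averaging, some $\pi^*\in\Pi$ representing $v_0$ has a support $S$ that contains the support of every other representative.

For each $x\in X$ choose $i_x\in S\cap I_x$. Replace $\alpha_i$ by $\alpha_i-\alpha_{i_x}$ for $i\in I_x$, and replace $\ell$ by $\ell-\sum_xm_x\alpha_{i_x}$. This changes neither $f$ nor $\sum_i\pi_i\alpha_i-\ell$. So we assume from now on that $\alpha_{i_x}=0$.

For $i\in I_0$ we can increase $\pi_i^*$ slightly, and we can also decrease it if $i\in S$. The same holds for $i\in I_x\setminus\{i_x\}$, compensating at $i_x$. Minimality of $v_0$ therefore gives
$$\gamma_i:=\langle\alpha_i,v_0\rangle\ge0\quad(i\in I),\qquad\gamma_i=0\quad(i\in S).$$
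Put
$$U_1=\{\alpha_i:i\in S\}^\perp,\qquad N_1=\{i\notin S:\gamma_i=0\}.$$
We write $P_U$ for orthogonal projection onto a subspace $U$.

Suppose $U_j$ and $N_j$ are defined. If $N_j=\varnothing$, stop and put $k=j-1$. Otherwise, let $v_j$ be the minimum-norm point of
$$\{v\in U_j:\langle\alpha_i,v\rangle\ge1\text{ for all }i\in N_j\}.\tag{9}$$
Let $J_j=\{i\in N_j:\langle\alpha_i,v_j\rangle=1\}$. By the Lagrange conditions, $v_j=P_{U_j}\sum_{i\in J_j}\lambda_i\alpha_i$ for some $\lambda\ge0$. Let $S_j$ be the largest support of such a $\lambda$, and put
$$N_{j+1}=J_j\setminus S_j,\qquad U_{j+1}=U_j\cap\{\alpha_i:i\in S_j\}^\perp.$$
Since $v_j\ne0$, we have $|N_{j+1}|<|N_j|$.

We must check that (9) is nonempty. Suppose it is empty for $j=1$. Gordan's alternative gives a nonzero $\mu\ge0$ on $N_1$ with $P_{U_1}\sum\mu_i\alpha_i=0$. Extend $\mu$ by real values on $S$, and by zero elsewhere, so that $\sum_i\mu_i\alpha_i=0$. Since $\alpha_{i_x}=0$, we can also arrange $\sum_{i\in I_x}\mu_i=0$ for each $x$. For small $\epsilon>0$, the vector $\pi^*+\epsilon\mu\in\Pi$ represents $v_0$ and is not supported in $S$. This is a contradiction.

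For the later steps, put $\beta_i=P_{U_1}\alpha_i$. For any $\tilde b_i>0$, consider
$$\tilde f(r)=\langle v_1,r\rangle+\sum_{i\in J_1}\tilde b_ie^{-\langle\beta_i,r\rangle},\qquad r\in U_1.\tag{10}$$
This function has the form (7), and its data $(v_0,S,U_1,N_1)$ are $(0,S_1,U_2,N_2)$. By induction on $|N_1|$, the whole recursion is well defined, and the vectors attached to $\tilde f$ are $0,v_2,\dots,v_k$.

The function $\tilde f$ is bounded below, because it is the sum over $J_1$ of the functions $\lambda_i\langle\beta_i,r\rangle+\tilde b_ie^{-\langle\beta_i,r\rangle}$.

### 2.2 Discarding exponentially small terms

Suppose that $f_t$ is convex for each $t$ and that $\dot z_i=-\nabla f_t(z_i)+\epsilon_i(t)$ for $i=1,2$. Monotonicity of $\nabla f_t$ gives the standard estimate
$$|z_1(t)-z_2(t)|\le|z_1(s)-z_2(s)|+\int_s^t|\epsilon_1-\epsilon_2|\qquad(t\ge s).\tag{11}$$

**Lemma.** Let $f_t$ be obtained from a function of the form (7) by replacing $b_i$ with $b_ie^{-\gamma_it}$, where $\gamma_i\ge0$. Assume that each $I_x$, $x\in X$, contains an index with $\gamma_i=0$. Let $g$ be obtained by omitting all indices with $\gamma_i>0$, and assume that $g$ is bounded below. If $\dot z=-\nabla f_t(z)+\mathcal E(t)$, then
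$$z=O(\sqrt t),\qquad \dot z=-\nabla g(z)+\mathcal E(t).\tag{12}$$

*Proof.* The denominators in $\nabla f_t$ and $\nabla g$ are at least $C^{-1}e^{-C|z|}$. Hence there are $C,\gamma>0$ with
$$|\nabla f_t(z)-\nabla g(z)|\le Ce^{C|z|-\gamma t}\qquad(t\ge0).\tag{13}$$
Let $\zeta$ solve $\dot\zeta=-\nabla g(\zeta)$. Then $\int_0^t|\dot\zeta|^2\le g(\zeta(0))-\inf g$. So $\zeta$ exists for all $t\ge0$ and $\zeta=O(\sqrt t)$.

By (13), $\dot\zeta=-\nabla f_t(\zeta)+\mathcal E(t)$. By (11), $z-\zeta$ is bounded. Thus $z=O(\sqrt t)$, and a second use of (13) completes the proof. ∎

### 2.3 The induction

We prove (8) by induction on $|N_1|$. Write $N=N_1$, $U=U_1$ and $W=U^\perp=\operatorname{span}\{\alpha_i:i\in S\}$.

**(a) Removing the linear drift.** Put $z=y-v_0t$. Then $\dot z=-\nabla f_t(z)+\mathcal E(t)$, where $f_t$ has coefficients $b_ie^{-\gamma_it}$ and linear part $\ell+v_0=\sum_{i\in S}\pi_i^*\alpha_i$.

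Let $g$ be obtained from $f_t$ by keeping the indices in $S\cup N$. Let $g_0$ be obtained by keeping only those in $S$. Then $g\ge g_0$. With $s_i=\langle\alpha_i,z\rangle$,
$$g_0(z)=\sum_{i\in S\cap I_0}\big(\pi_i^*s_i+b_ie^{-s_i}\big)+\sum_{x\in X}\Big(\sum_{i\in S\cap I_x}\pi_i^*s_i+m_x\log\sum_{i\in S\cap I_x}b_ie^{-s_i}\Big).$$
In particular, $g_0$ depends only on $P_Wz$.

Each term of the first sum is coercive in $s_i$ and has positive second derivative. The term indexed by $x$ is at least
$$\sum_{i\in S\cap I_x}\pi_i^*\Big(s_i-\min_{h\in S\cap I_x}s_h\Big)-C,$$
and its Hessian form is $m_x$ times a variance with positive weights. Since $s_{i_x}=0$, this term is coercive and has positive definite Hessian in its remaining variables.

So $g_0|_W$ is coercive with positive definite Hessian. Let $\xi^*$ be its minimizer and put $g_*=g_0(\xi^*)$. Since $g\ge g_*$, the Lemma applies and (12) holds.

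**(b) Decay of the energy.** Fix a large $t$ and put $q=\xi^*+v_1\log t$, reading $v_1=0$ if $N=\varnothing$. For $i\in N$ we have $e^{-\langle\alpha_i,q\rangle}=O(1/t)$, so $g(q)-g_*=O(1/t)$. By convexity,
$$\frac d{ds}\frac12|z(s)-q|^2\le g(q)-g(z(s))+|z(s)-q|\,|\mathcal E(s)|.$$
Integrate from a fixed $t_0$ to $t$, using $z(s)=O(\sqrt s)$. This gives
$$\int_{t_0}^t\big(g(z(s))-g_*\big)\,ds=O(\log^2t).$$
The integrand is nonnegative, so it is $O(t^{-1}\log^2t)$ at some point of $[t/2,t]$. Also, (12) gives $\frac d{ds}g(z(s))\le|\mathcal E(s)|^2/4$. Therefore
$$g(z(t))-g_*=O(t^{-1}\log^2t)=O(t^{-5/6}).$$

Write $z=\xi+u$ with $\xi\in W$ and $u\in U$. Both $g_0(\xi)-g_*$ and $g(z)-g_0(z)$ are nonnegative, so both are $O(t^{-5/6})$. There are smooth positive functions $h_i$ on $W$ such that
$$g-g_0=\sum_{i\in N\cap I_0}\theta_i+\sum_{x\in X}m_x\log\Big(1+\frac1{m_x}\sum_{i\in N\cap I_x}\theta_i\Big),\qquad\theta_i=h_i(\xi)e^{-\langle\beta_i,u\rangle}.\tag{14}$$
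Using first the properties of $g_0|_W$ and then (14), we obtain
$$|\xi-\xi^*|=O(t^{-5/12}),\qquad\eta:=\sum_{i\in N}e^{-\langle\beta_i,u\rangle}=O(t^{-5/6}).\tag{15}$$
By (14), the gradient and the Hessian of $g-g_0$ at $z(t)$ are both $O(\eta)$.

**(c) The component in $W$.** Put $p=P_W\nabla g(z)$. Then $\dot\xi=-p+\mathcal E(t)$ and $\dot u=O(\eta)+\mathcal E(t)$. Since $\nabla^2g_0$ annihilates $U$,
$$\dot p=P_W\nabla^2g(z)(\dot\xi+\dot u)=-M(t)p+O(\eta^2)+\mathcal E(t).$$
Here $M(t)=P_W\nabla^2g(z(t))|_W$ converges to the positive definite operator $\nabla^2g_0(\xi^*)|_W$.

If $N=\varnothing$, then $\eta=0$. Gronwall's inequality gives $p=\mathcal E(t)$, and so $\dot z=\mathcal E(t)$. This is (8) with $k=0$, the base of the induction.

If $N\ne\varnothing$, Gronwall's inequality and (15) give
$$\dot\xi=O(t^{-5/3}).\tag{16}$$

**(d) The component in $U$.** Assume $N\ne\varnothing$ and put $\tilde b_i=h_i(\xi^*)$. Differentiating (14) in $u$ gives
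$$\dot u=\sum_{i\in N}\tilde b_ie^{-\langle\beta_i,u\rangle}\beta_i+O\big(\eta|\xi-\xi^*|+\eta^2\big)+\mathcal E(t).$$
By (15), the total error is $O(t^{-5/4})$. Put $s=\log t$ and $r(s)=u(e^s)-v_1s$. Then
$$r'(s)=-v_1+\sum_{i\in N}\tilde b_i\,e^{-(\langle\beta_i,v_1\rangle-1)s}\,e^{-\langle\beta_i,r\rangle}\beta_i+O(e^{-s/4}).$$
The numbers $\langle\beta_i,v_1\rangle-1$ are nonnegative and vanish exactly on $J_1$. The function $\tilde f$ in (10) is bounded below, so the Lemma gives $r'=-\nabla\tilde f(r)+\mathcal E(s)$.

Since $|N_2|<|N_1|$, the induction hypothesis applies to $\tilde f$. It yields
$$r'(s)=\sum_{j=2}^kv_jL_{j-1}'(s)+O\big(L_{k-1}'(s)e^{-\delta L_{k-1}(s)}\big).$$
Now $\dot y=v_0+\dot\xi+(v_1+r'(s))/t$, while $L_{j-1}(s)=L_j(t)$ and $L_{j-1}'(s)/t=L_j'(t)$. After decreasing $\delta$ to at most $2/3$, the term (16) is absorbed in the error. This proves (8). Integrating with (2) gives the last assertion of Theorem D. ∎

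## 3. Proof of Theorem A

Put $y=\log w$ and $\pi_{xe}(y)=m_x/(w_eD_x)$. Then $\pi(y)\in\Pi$. By (1),
$$\kappa_e=\ell_e-\sum_x\pi_{xe}(y)=\frac{\partial f}{\partial y_e},\qquad f(y)=\sum_e\ell_ey_e+\sum_{x\in B}m_x\log\sum_{e\ni x}e^{-y_e}.$$
So $\dot y=-\nabla f(y)$. The function $f$ has the form (7), with the flags as indices and $I_0=\varnothing$.

We identify the recursion of Section 2.1 with the procedure of Section 1. We have $v_0=-c$, and $S$ is the set of flags contracted at Step 0. After normalization, $\alpha_{xe}=\mathbf 1_e-\mathbf 1_{e(x)}$. Thus, for $j=1$:

* $U_j$ is the space of vectors in $\mathbb R^E$ that are constant on each node of $\Gamma_j$;
* $N_j$ is the set of arcs of $\Gamma_j$.

Suppose these two statements hold for some $j$. On $U_j$ the squared norm is $\sum_Kn_Ka_K^2$, and (9) is the feasible set of Step $j$. The equation $v_j=P_{U_j}\sum\lambda_i\alpha_i$ is (3). Hence $v_j=a^j$, and the two statements hold for $j+1$.

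Since $\kappa=-\dot y$, Theorem D gives (4) and (5). By (5), $w_e/w_h\to A_e/A_h$ when $e$ and $h$ have the same exponent vector $(-c,a^1,\dots,a^k)$. The ratio tends to $0$ when the vector of $e$ is lexicographically smaller. This gives the limit of $\hat w$. ∎

## 4. Proof of Theorem B

**Necessity.** Write $\pi(t)=\pi(y(t))$. Since $\kappa\to c$, every limit point of $\pi(t)$ in the compact set $\Pi$ is a minimizer in Step 0. Hence $\pi(t)\to\pi^*$.

We have $\pi_{xe}=\pi_{xe(x)}\,w_{e(x)}/w_e$. Put $a^0=-c$ and $\mu_{xe}=\lambda_{xe(x)}A_{e(x)}/A_e$. Then (5) gives
$$\pi_{xe}(t)\sim\mu_{xe}\exp\Big(-\sum_{i=0}^k\big(a^i_e-a^i_{e(x)}\big)L_i(t)\Big).$$
For a flag contracted at Step $j\ge0$, the difference $a^i_e-a^i_{e(x)}$ equals $1$ for $1\le i\le j$ and $0$ for all other $i$. For a flag deleted at Step $j$, the differences follow the same pattern for $i<j$, and the difference at $i=j$ is strictly larger. By (2), for some $\epsilon>0$,
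$$\begin{aligned}\pi_{xe}(t)&\sim\mu_{xe}L_j'&&\text{if }(x,e)\text{ is contracted at Step }j,\\ \pi_{xe}(t)&=O(L_j'e^{-\epsilon L_j})&&\text{if }(x,e)\text{ is deleted at Step }j.\end{aligned}\tag{17}$$
In the second case $\pi_{xe}$ is integrable, and it is $o(L_i')$ for every $i$.

Condition (6) says that $\mu=\lambda$ on contracted flags. For flags contracted at Step 0, this follows from $\pi(t)\to\pi^*$.

Let $1\le j\le k$ and let $K$ be a node of $\Gamma_j$. Both $\pi(t)$ and $\pi^*$ belong to $\Pi$, and $\pi^*$ vanishes on flags with exactly one end in $K$. Hence
$$\sum_{e\in K}\big(c_e-\kappa_e(t)\big)=\sum_{x\notin K,\ e\in K}\pi_{xe}(t)-\sum_{x\in K,\ e\notin K}\pi_{xe}(t).\tag{18}$$
For $1\le i<j$, summing (3) over the nodes of $\Gamma_i$ inside $K$ gives $\sum_{e\in K}a_e^i=0$.

Divide (18) by $L_j'$ and let $t\to\infty$. By (4), the left side tends to $n_Ka_K^j$. By (17), the right side tends to $\operatorname{div}\mu^j(K)$, where $\mu^j$ equals $\mu$ on the arcs contracted at Step $j$ and vanishes on the other arcs of $\Gamma_j$. Now (3) and (U) give $\mu=\lambda$ on the arcs contracted at Step $j$.

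**Sufficiency.** Fix one solution $y$, with constants $A$. Let $Z$ be the space of vectors in $\mathbb R^E$ that are constant on the nodes of $\Gamma_{k+1}$. The positive solutions of (6) are exactly the vectors $(A_ee^{u_e})_e$ with $u\in Z$. Fix $u_0\in Z$, and let $D$ be the closed unit ball about $u_0$ in $Z$.

For $u\in D$,
$$\pi_{xe}(y+u)=\frac{m_x\,\pi_{xe}(y)\,e^{u_{e(x)}-u_e}}{\sum_{h\ni x}\pi_{xh}(y)\,e^{u_{e(x)}-u_h}}.$$
The exponential factors equal $1$ on contracted flags. Therefore, uniformly in $u\in D$,
$$|\nabla f(y(t)+u)-\nabla f(y(t))|\le C\sum_{(x,e)\text{ deleted}}\pi_{xe}(t).$$
By (17), we can choose $\tau$ so that the right side has integral at most $1$ over $[\tau,\infty)$.

Let $y^u$ be the solution with $y^u(\tau)=y(\tau)+u$. It exists for all real times, so it comes from a positive metric at time $0$. By Theorem A and the necessity part, the limit
$$\Psi(u)=\lim_{t\to\infty}\big(y^u(t)-y(t)\big)$$
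exists and lies in $Z$. By (11), $\Psi$ is $1$-Lipschitz and $|\Psi(u)-u|\le1$.

Thus $u\mapsto u_0+u-\Psi(u)$ maps $D$ continuously into itself. Brouwer's theorem gives $u\in D$ with $\Psi(u)=u_0$. So every positive solution of (6) occurs.

Finally, (6) fixes $A$ on each node of $\Gamma_{k+1}$ up to an arbitrary positive factor, and the ratios within a node are rational. Restricting to $E_\infty$ and normalizing gives the stated simplex. ∎

## 5. Proof of Theorem C, and an example

**The lower bound.** Let $1\le j<k$. We claim that a matching of $m$ arcs in $\Gamma_{j+1}$ yields a matching of $2m$ arcs in $\Gamma_j$.

Each node of $\Gamma_{j+1}$ is a subtree $P$ of $\Gamma_j$ formed by tight arcs, and $\sum_{K\in P}n_Ka_K^j=0$ by (3). Consider a matching arc joining two such subtrees $P$ and $Q$. It suffices to find two disjoint arcs of $\Gamma_j$ with all their ends in $P\cup Q$.

If both subtrees contain an arc, take one from each. Otherwise, say $Q$ is a single node $q$, so that $a^j_q=0$. The matching arc is tight, so its end $p\in P$ has $a^j_p=\pm1$. The subtree $P$ must contain a node whose value has the opposite sign, and $a^j$ changes by exactly $1$ along each arc of $P$. Hence $P$ contains an arc whose ends have values $0$ and $-a^j_p$. This arc is disjoint from the arc joining $p$ and $q$, which proves the claim.

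Since $\Gamma_k$ has an arc, $\Gamma_1$ has a matching of $2^{k-1}$ arcs. These flags start at distinct branch vertices.

**The construction.** Define an oriented graph $Q_k$ on $\{-1,1\}^k$ as follows. For each $1\le j\le k$ and $\tau\in\{-1,1\}^{k-j}$, it has an arc of *type $j$*
$$(-1,\dots,-1,\tau)\longrightarrow(1,\dots,1,\tau).$$
The graph $Q_k$ consists of two copies of $Q_{k-1}$ joined by one arc, so it is a tree. Its degrees are at most $k$. The tree $Q_2$ is the zig-zag example of [5], and $Q_k$ iterates that idea. We now realize $Q_k$ in the Ricci flow.

Put $n=k+2$. At a vertex $\sigma$ of $Q_k$ with in-degree $i$ and out-degree $o$, attach $o$ pendant edges and $n-i-o$ pendant paths of length two. Forget the orientation and call the resulting tree $T_k$. Then $d_\sigma=n+o$, and the branch vertices of $T_k$ are the $2^k$ vertices of $Q_k$.

Let $K_\sigma$ be the set of the $n$ edges at $\sigma$ other than its outgoing arcs. These sets partition the edges that meet a branch vertex. Put $\gamma=(n-2)/n$. Define $\pi_{\sigma e}=\gamma+\ell_e$ for $e\in K_\sigma$, and $\pi_{\sigma e}=0$ on outgoing arcs. Then $\sum_e\pi_{\sigma e}=n-2+o=m_\sigma$, so $\pi\in\Pi$.

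For this $\pi$, the numbers $\ell_e-\sum_x\pi_{xe}$ equal $-\gamma$ on all of $\bigcup_\sigma K_\sigma$. Their sum over this set is the same for every element of $\Pi$, and on the other edges they do not depend on $\pi$. So $\pi=\pi^*$. No flag is deleted at Step 0, and $\Gamma_1=Q_k$ with all $n_K=n$.

The function $a_\sigma=\sigma_1/2$ makes every arc tight. The arcs of type 1 form a perfect matching. So (3) holds with $\lambda=n/2$ on these arcs and $\lambda=0$ on the others. Hence $a^1_\sigma=\sigma_1/2$, and $\Gamma_2=Q_{k-1}$ with all $n_K=2n$.

By induction, $T_k$ has depth $k$ and $a^j=\sigma_j/2$ on $K_\sigma$. Theorem A gives
$$w_e(t)\sim A_e\,e^{\gamma t}\prod_{j=1}^kL_{j-1}(t)^{\sigma_j/2}\qquad(e\in K_\sigma).$$
All other edges have $c_e=1$. So $E_\infty=K_{(1,\dots,1)}$. For $e\in K_{(1,\dots,1,-1)}$, the product $L_{k-1}(t)\hat w_e(t)$ has a positive limit. This proves Theorem C. ∎

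**Example (eight edges).** Take a path with five edges, and call its three middle edges $e_0,e_1,e_2$, in order. Attach one leaf at $x=e_0\cap e_1$ and two leaves at $x'=e_1\cap e_2$.

Then $\pi^*=1$ on the flags of the three new edges, and $c=0$ on the six edges that meet $x$ or $x'$. Apart from two isolated nodes, $\Gamma_1$ is
$$e_0\leftarrow K_x\to e_1\leftarrow K_{x'}\to e_2,\qquad (n_K)=(1,1,1,2,1).$$
Step 1 gives $a^1=(\frac12,-\frac12,\frac12,-\frac12,\frac12)$, with multipliers $(\frac12,0,\frac12,\frac12)$. Step 2 has a single arc, from a node with two edges to a node with four. It gives $a^2=(-\frac23,\frac13)$, with multiplier $\frac43$.

By (6), $A_{e_1}=A_{e_2}$ and $A_{e_0}=\frac83A_{e_1}$. Hence, for every initial metric,
$$\hat w_{e_1}(t)\to\tfrac12,\qquad\hat w_{e_2}(t)\to\tfrac12,\qquad\hat w_{e_0}(t)\sim\frac4{3\log t}.$$

## 6. Two flows on graphs with cycles

Formula (1) can fail on graphs with cycles, and we make no claim about the inverse-weight flow there. Theorem D does apply to two other curvature flows on such graphs.

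1. Lin and Liu [8] study $\dot\omega_e=-(\kappa_e-\kappa_e^*)\omega_e$ with the combinatorial distance held fixed. On graphs of girth at least six,
$$\kappa_e=-2+2\sum_{x\in e}\frac{\omega_e}{\sum_{h\ni x}\omega_h}.$$
They prove exponential convergence when $\kappa^*$ is the curvature of some positive weight.

2. On a connected graph with conductances $\omega$ and effective resistances $R_e$, consider $\dot\omega_e=(p_e-\omega_eR_e)\omega_e$. Compare the prescribed Ricci–Foster flow of Chen and Hua [4], who prove exponential convergence for attainable targets.

**Corollary.** For both flows, on a finite graph as above, the following holds for every target $\kappa^*$ or $p$ in $\mathbb R^E$, attainable or not. Every positive solution has an expansion of the form (5). The normalized weights converge, and the support of the limit does not depend on the initial weights.

*Proof.* In the variable $y=\log\omega$, the first flow is the negative gradient flow of
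$$2\sum_x\log\sum_{e\ni x}e^{y_e}-\sum_e(2+\kappa_e^*)y_e.$$
By Kirchhoff's formula, the second is the negative gradient flow of
$$\log\sum_{\tau}\exp\Big(\sum_{e\in\tau}y_e\Big)-\sum_ep_ey_e,$$
where $\tau$ runs over the spanning trees. Both functions have the form (7). Apply Theorem D and compare exponent vectors lexicographically, as in Section 3. ∎
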